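# An arc obstruction to stable Newton non-degeneracy, and three conjectures of Stevens

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Stevens' conjecture that Kouchnirenko's inequality $\mu\ge\nu$ is strict for every function stably equivalent to $x^5+xy^3+z^3-3x^2yz+x^4y$. This gives an explicit three-variable counterexample to Arnold's question whether every isolated singularity is stably Newton non-degenerate. Three variables are optimal for strictness: every singularity of corank at most two is stably equivalent to one with $\mu=\nu$. We also prove two further predictions of Stevens. Stably degenerate and non-degenerate functions occur in a single $\mu$-constant family, and every irreducible plane curve singularity is stably non-degenerate.

## 1. Introduction

We work over $\mathbb C$, with germs $F\in\mathfrak m^2\subset\mathbb C\{X_1,\dots,X_N\}$. Such a germ is *non-degenerate* if, for every positive weight $w$, the initial form $\operatorname{in}_wF$ has no critical point in $(\mathbb C^*)^N$.

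For an isolated critical point, Kouchnirenko [K] proved that the Milnor number $\mu(F)$ is at least the Newton number $\nu(F)$, with equality if $F$ is non-degenerate. We call $F$ *sharp* if $\mu(F)=\nu(F)<\infty$. Wall's inner non-degeneracy and Mondal's partial non-degeneracy also imply sharpness; see [S, §1].

Two germs are *stably equivalent* if they become right equivalent after adding non-degenerate quadratic forms in new variables. A germ is *stably non-degenerate* (*stably sharp*) if it is stably equivalent to a non-degenerate (sharp) germ. It is *stably degenerate* if it is not stably non-degenerate. Arnold asked whether every isolated singularity is stably non-degenerate [A, Problems 1975-3 and 1976-8].

### Previous results

McLean and Smith [MS] proved in 2026 that stably degenerate singularities exist. Theirs is an existence proof: the projectivised tangent cone of their germ is birational to a very general abelian variety of dimension at least 16.

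Earlier, Stevens [S] had found a method that makes many functions non-degenerate after stabilisation. It led him to three predictions, which are not settled in [MS]:

1. The function $f_{23}=x^5+xy^3+z^3-3x^2yz+x^4y$, of Milnor number 23, is not stably sharp.
2. Stably degenerate and stably non-degenerate functions can lie on the same $\mu$-constant stratum.
3. Every irreducible plane curve singularity is stably non-degenerate.

(The 2014 preprint arXiv:1401.6781 asserted that "most" plane curves are stably degenerate. Both [S] and [MS] treat Arnold's question as previously open, and we make no use of that preprint.)

### New results

We prove all three predictions. Give $x,y,z$ the weights $3,4,5$, and put
$$P=x^5+xy^3+z^3-3x^2yz .$$
This polynomial has weight 15 and is singular along the curve $(t^3,t^4,t^5)$.

**Theorem A.** *Let $f=P+(\text{terms of weight}\ge16)$ have an isolated critical point; for example, $f=f_{23}$. Then $\mu(F)>\nu(F)$ for every $F$ stably equivalent to $f$.*

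**Theorem B.** *The family*
$$g_c=z^3-3c^2x^2yz+c^3(x^5+xy^3)+s(y^3-x^4)+rx(yz-cx^3)+s^5+r^5+x^6$$
*has constant finite Milnor number for small $c$. The germ $g_0$ is non-degenerate, but $g_c$ is not stably sharp for small $c\neq0$.*

**Theorem C.** *Every irreducible plane curve singularity is stably equivalent to a non-degenerate polynomial.*

**Theorem D.** *Every isolated singularity of corank at most 2 is stably sharp. For each $n\ge3$, the corank $n$ singularity $P+x^6+s_1^3+\dots+s_{n-3}^3$ is not.*

We also exhibit a weighted homogeneous isolated singularity that is stably degenerate (Example 3.4). We do not decide whether every reducible plane curve is stably non-degenerate in Kouchnirenko's sense.

### Method

Our starting point is the central estimate in Eyral and Oka's proof of Whitney equisingularity [EO, §4]. The orders of the coordinates of an arc select a face of the Newton polyhedron, and non-degeneracy on that face bounds the order of the gradient along the arc.

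We use this estimate as an obstruction. The order of the gradient does not depend on coordinates. For suitable arcs, we bound the weighted degree of the selected face in every coordinate system on every stabilisation.

The positive results combine Stevens' stabilisation trick [S, Lemma 3.1] with key polynomials and a Bertini argument.

## 2. Standard facts

A germ is *convenient* if it contains a pure power of each variable. If $\mu(F)<\infty$ and $F$ is not convenient, then $\nu(F)$ is the stable value of $\nu(F+\sum X_i^m)$ for large $m$. Adding the square of a new variable preserves $\mu$, $\nu$ and non-degeneracy. The order of a vector of power series is the least order of its entries.

Besides finite determinacy and the splitting lemma with parameters, we use the following.

**(F1)** The number $\nu$ depends only on the Newton polyhedron, and $\mu\ge\nu$. Equality holds for non-degenerate isolated singularities. Among the principal parts with a given Newton polyhedron, the non-degenerate ones contain a dense Zariski open set. See [K] and [S, §1.2].

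**(F2)** If $F+\tau G$ is a $\mu$-constant family, then $\operatorname{ord}G(\delta)>\operatorname{ord}\nabla F(\delta)$ for every non-constant arc $\delta$ through $0$. This is the Lê–Saito–Teissier criterion; see [G, Theorem 1.1].

**(F3)** The spectrum is constant in a $\mu$-constant family [V]. Hence so are the log canonical threshold $\operatorname{lct}$ and the Lefschetz numbers $\Lambda_k$ of the $k$-th powers of the monodromy.

**(F4)** If $f\in\mathfrak m^k$ has degree $k$ part $f^{(k)}$, possibly zero, then $\Lambda_k(f)=\chi(\{f^{(k)}=1\})$. This is a special case of [DL, Theorem 1.1].

**(F5)** For a positive weight $w$, we have $\operatorname{lct}(\operatorname{in}_wf)\le\operatorname{lct}(f)\le\sum w_i/\operatorname{ord}_wf$. The threshold of a sum of functions in separate variables is the minimum of 1 and the sum of their thresholds. The threshold of a form of degree $d$ in $n$ variables is the minimum of $n/d$ and the threshold of its projective divisor. See [Ko, §8].

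## 3. The obstruction

Let $\delta:(\mathbb C,0)\to(\mathbb C^N,0)$ be a non-constant arc, and put $w_i=\operatorname{ord}\delta_i\in\mathbb Z_{>0}\cup\{\infty\}$. Define
$$d(F,\delta)=\min\{\operatorname{ord}\delta^\alpha:\ X^\alpha\text{ occurs in }F\}.$$

**Lemma 3.1.** *Suppose $d=d(F,\delta)$ is finite.*

*(a) If $F$ is non-degenerate, then $\operatorname{ord}\nabla F(\delta)\le d-\operatorname{ord}\delta$.*

*(b) If $F$ is sharp, then $\operatorname{ord}\nabla F(\delta)\le d-1$.*

*Proof.* (a) This is the estimate of [EO]. Replace each infinite $w_i$ by $d+1$. Let $a_i$ be the leading coefficient of $\delta_i$, with $a_i=1$ if $\delta_i=0$. Then
$$(X_i\partial_iF)(\delta(t))=(X_i\partial_i\operatorname{in}_wF)(a)\,t^d+\cdots .$$
By non-degeneracy the displayed coefficient is non-zero for some $i$. For that $i$ we have $\operatorname{ord}\partial_iF(\delta)=d-w_i$.

(b) Let $X^\alpha$ occur in $F$ with $\operatorname{ord}\delta^\alpha=d$. For small $\tau$, the germ $F+\tau X^\alpha$ has the same support as $F$. By (F1) and semicontinuity,
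$$\nu(F)\le\mu(F+\tau X^\alpha)\le\mu(F)=\nu(F).$$
So the family is $\mu$-constant, and (F2) applies. ∎

Write $\operatorname{wt}$ for the order on $\mathbb C[[x,y,z]]$ with respect to the weights $3,4,5$.

**Proposition 3.2.** *Let $g(x,y,z,s_1,\dots,s_k)\in\mathfrak m^2$, with $k\ge0$, satisfy*
$$\operatorname{wt}\big(g|_{s=0}\big)=15,\qquad \operatorname{wt}\big(\partial g/\partial s_j|_{s=0}\big)\ge8\quad\text{for all }j.$$
*Let $\gamma$ be an arc in $\{s=0\}$ along which $x,y,z$ have orders $3,4,5$.*

*(a) If $\operatorname{ord}\nabla g(\gamma)\ge13$, then $g$ is stably degenerate.*

*(b) If $\operatorname{ord}\nabla g(\gamma)\ge15$, then $g$ is not stably sharp.*

*Proof.* Adding squares of new variables $s_j$ preserves the hypotheses. So it suffices to consider $F=g\circ\Phi^{-1}$, where $\Phi$ is a coordinate change. Put $\delta=\Phi\circ\gamma$. Then
$$\operatorname{ord}\delta=3,\qquad \operatorname{ord}\nabla F(\delta)=\operatorname{ord}\nabla g(\gamma).$$
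By Lemma 3.1, both assertions follow once we prove $d(F,\delta)\le15$.

Every integer $m\ge3$ is the weight of a monomial in $x,y,z$, and this monomial has order $m$ along $\gamma$. By successive approximation there are $\iota_i\in\mathbb C[[x,y,z]]$ with
$$\iota_i(\gamma)=\delta_i,\qquad\operatorname{wt}\iota_i=\operatorname{ord}\delta_i ,$$
where we take $\iota_i=0$ if $\delta_i=0$. Substituting $\iota=(\iota_i)$ into each monomial of $F$ gives
$$\operatorname{wt}(F\circ\iota)\ge d(F,\delta).\tag{1}$$

Since $\Phi^{-1}\circ\iota\circ\gamma=\gamma$, we can write
$$\Phi^{-1}\circ\iota=(x+\varphi_1,\ y+\varphi_2,\ z+\varphi_3,\ \psi_1,\dots,\psi_k),$$
where all $\varphi_i$ and $\psi_j$ vanish on $\gamma$. The monomials of weight below 8 are $1,x,y,z,x^2,xy$, and their weights are distinct. Therefore every series vanishing on $\gamma$ has $\operatorname{wt}\ge8$.

Now write $g=g_0(x,y,z)+\sum s_jg_j(x,y,z)+R$ with $R\in(s_1,\dots,s_k)^2$, and substitute $\Phi^{-1}\circ\iota$. The weight 15 part of $g_0$ is unchanged, and no term of lower weight appears. The terms $s_jg_j$ and $R$ acquire weight at least 16. So $\operatorname{wt}(F\circ\iota)=15$, and (1) finishes the proof. ∎

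We record one computation. Let
$$H=ax^5+bxy^3+z^3+ex^2yz,\qquad ab\neq0 .$$
Its only critical point with $x=0$ is the origin. By Euler's identity, a critical point with $x=1$ lies on $H=0$. It then satisfies $by^3=z^3=-eyz/3=a$, which forces $e^3=-27ab$. Consequently:

$(*)$ *Either $H$ has an isolated critical point, with $\mu=(5-1)(\frac{15}4-1)(3-1)=22$, or $e^3=-27ab$ and a rescaling of the variables turns $H$ into $P$.*

**Example 3.3 (second half of Theorem D).** A critical point of $P+x^6$ near $0$ lies on the zero level and satisfies $15P+18x^6=0$. Hence it has $x=0$, and so it is the origin. Thus $g=P+x^6+\sum s_j^3$ has an isolated critical point. Along $(t^3,t^4,t^5,0)$ its gradient is $(6t^{15},0,\dots,0)$. By Proposition 3.2(b), $g$ is not stably sharp.

**Example 3.4.** The polynomial $q=P+sx^3z+cs^{15}$ is homogeneous for the weights $(3,4,5,1)$. Choose $c$ so that $-c$ is not one of the finitely many critical values of $P+x^3z$. By Euler's identity and homogeneity, $q$ then has no critical point with $s\ne0$. It has none with $s=0$ except the origin, because $x^3z\neq0$ at the non-zero critical points of $P$.

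Along $(t^3,t^4,t^5,0)$ the gradient of $q$ has order 14. So $q$ is a stably degenerate weighted homogeneous isolated singularity. All weighted homogeneous isolated singularities are inner non-degenerate, so Wall's and Kouchnirenko's conditions remain different after stabilisation.

## 4. Proof of Theorem A

Let $\mathcal P$ be the set of germs $P+(\text{terms of weight}\ge16)$ with an isolated critical point.

**Lemma 4.1.** *Every $f\in\mathcal P$ is stably degenerate, and $\mu(f)>22$.*

*Proof.* We have
$$t^{-15}f(t^3,t^4\eta,t^5\zeta)=1+\eta^3+\zeta^3-3\eta\zeta+O(t).$$
At $t=0$ the right side has a Morse critical point at $(\eta,\zeta)=(1,1)$. The implicit function theorem gives an arc $\gamma=(t^3,t^4\eta(t),t^5\zeta(t))$, with $\eta(0)=\zeta(0)=1$, along which $f_y=f_z=0$. Since $P_x(1,1,1)=0$, we have $\operatorname{ord}f_x(\gamma)\ge13$. Proposition 3.2(a) shows that $f$ is stably degenerate.

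For small $\varepsilon\ne0$, the germ $f+\varepsilon x^5$ is semi-quasihomogeneous with $\mu=22$, by $(*)$. The function $t^{-12}f_x(\gamma(t))$ vanishes at $0$ but not identically, so it takes the value $-5\varepsilon$ at some small $t\neq0$. This gives another critical point of $f+\varepsilon x^5$, which tends to $0$ with $\varepsilon$. Hence $\mu(f)>22$. ∎

**Lemma 4.2.** *Let $f_\tau\in\mathfrak m^2$ be a $\mu$-constant deformation of $f\in\mathcal P$. For small $\tau$, the germ $f_\tau$ is right equivalent to a member of $\mathcal P$.*

*Proof.* The 3-jet of $f$ is $z^3$. By (F3)–(F5),
$$\operatorname{lct}(f_\tau)\le4/5,\qquad\Lambda_2(f_\tau)=0,\qquad\Lambda_3(f_\tau)=3 .$$

*Quadratic terms.* By (F4), a quadratic part of rank 1 or 3 would give $\Lambda_2=2$. One of rank 2 would give $\operatorname{lct}=1$. So $f_\tau\in\mathfrak m^3$.

*Cubic terms.* Let $C\subset\mathbb P^2$ be the zero set of $f_\tau^{(3)}$. The surface $\{f_\tau^{(3)}=1\}$ is an unramified triple cover of $\mathbb P^2\setminus C$, so (F4) gives $\chi(C)=2$. The plane cubics with Euler characteristic 2 are the cuspidal cubic, a conic with a secant line, and a triple line. By (F5), the first two would give $\operatorname{lct}(f_\tau)\ge5/6$. After a linear change close to the identity, we therefore have $f_\tau^{(3)}=z^3$.

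*Quartic terms.* Let $Q_\tau(x,y)$ be the quartic part of $f_\tau(x,y,0)$. It is close to $Q_0=y^3(x+\kappa y)$, where $\kappa$ is a constant. For the weights $(3,3,4)$, the initial form of $f_\tau$ is $z^3+Q_\tau$. If $Q_\tau$ had no triple factor, (F5) would give $\operatorname{lct}(f_\tau)\ge\frac13+\frac12>\frac45$. So after a small change $y\mapsto y+\varepsilon x$ we have $Q_\tau=y^3(bx+\kappa'y)$ with $b\neq0$.

The only monomial of $(3,4,5)$-weight below 15 that can now occur is $x^3z$. Suppose its coefficient $\lambda$ is non-zero. For the weights $(6,7,9)$, the initial form of $f_\tau$ is then $z^3+bxy^3+\lambda x^3z$, of weight 27. It has an isolated critical point, so
$$\mu(f_\tau)=(\tfrac{27}6-1)(\tfrac{27}7-1)(\tfrac{27}9-1)=20.$$
This contradicts Lemma 4.1.

Thus the $(3,4,5)$-initial form of $f_\tau$ is a polynomial $H$ as in $(*)$, with $a$ and $b$ close to 1. Since $\mu(f_\tau)\ne22$, a rescaling turns $H$ into $P$. ∎

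*Proof of Theorem A.* Suppose $F$ is sharp and stably equivalent to $f\in\mathcal P$. After adding squares and high powers of the variables, we may assume that $F$ is convenient and right equivalent to $f+\sum s_j^2$.

By (F1), there is a linear family $F_\tau$ with $F_0=F$ and constant Newton polyhedron such that $F_\tau$ is non-degenerate for small $\tau\ne0$. Then $\mu(F_\tau)=\nu(F)=\mu(F)$.

By the splitting lemma with parameters, $F_\tau$ is right equivalent to $f_\tau+\sum s_j^2$, where $f_\tau\in\mathfrak m^2$ is a $\mu$-constant deformation of $f$. Lemmas 4.2 and 4.1 show that $f_\tau$ is stably degenerate. This is a contradiction. ∎

## 5. Proof of Theorem B

Write $g_c=P_c+x^6$. The polynomial $P_c$ has weight 15 for the weights $(3,4,5,3,3)$ on $(x,y,z,s,r)$. It is singular along
$$\gamma_c=(t^3,t^4,ct^5,0,0).$$
Hence $\operatorname{ord}\nabla g_c(\gamma_c)=15$. For $c\ne0$, Proposition 3.2(b) applies, so $g_c$ is not stably sharp.

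**Non-degeneracy of $g_0$.** The terms of $P_0$ are
$$T_1=z^3,\quad T_2=sy^3,\quad T_3=-sx^4,\quad T_4=r^5,\quad T_5=s^5,\quad T=rxyz .$$
Consider a critical point of the sum of some of these terms, and assign the value 0 to the omitted terms. Applying the five operators $X_i\partial_i$ gives
$$T_1=T_2=-T/3,\qquad T_3=-T/4,\qquad T_4=-T/5,\qquad T_5=7T/60 .$$
If $T\ne0$, then all six terms are present. The identity $T_1^{20}T_2^{20}T_3^{15}T_4^{12}=-T^{60}T_5^7$ then gives $3^{-40}4^{-15}5^{-12}=(7/60)^7$, which is false. So all the terms vanish.

It follows that no non-empty partial sum of $P_0$ has a critical point in the torus. It also follows that the critical locus of $P_0$ is $\{z=s=r=0,\ y^3=x^4\}$, the image of $\gamma_0$.

Now suppose that an initial form of $g_0$ contains $x^6$ and has a critical point in the torus. By Euler's identity, the form vanishes at that point. Applying the Euler vector field of the weights $(3,4,5,3,3)$ then gives $3x^6=0$, which is impossible. So $g_0$ is non-degenerate.

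**Constancy of $\mu$.** By conservation of the total Milnor number, it suffices to exclude a sequence $(c_k,p_k)\to(0,0)$ in which $p_k\ne0$ is a critical point of $g_{c_k}$.

Rescale $p_k$ to the unit sphere by the weighted action, and pass to a convergent subsequence. The limit is a non-zero critical point of $P_0$, so it lies in the orbit of $(1,1,0,0,0)$. Hence $p_k$ lies in the orbit of a point $(1,p_k')$ with $p_k'\to(1,0,0,0)$.

Since $x^6$ does not involve $y,z,s,r$, the point $p_k'$ is critical for $P_{c_k}(1,\cdot)$. The function $P_0(1,\cdot)$ has a Morse point at $(1,0,0,0)$, with quadratic part $3s(y-1)+rz$. By uniqueness in the implicit function theorem, $p'_k=(1,c_k,0,0)$ for large $k$. Thus $p_k$ lies on $\gamma_{c_k}$, where $\partial_xg_{c_k}=6x^5\neq0$. This is a contradiction. ∎

## 6. Constructing non-degenerate functions

Let $w$ be a positive weight and $p$ a point of the torus. A list of non-zero polynomials $(h_1,\dots,h_k)$ is *regular at $(w,p)$* if those $\operatorname{in}_wh_j$ that vanish at $p$ have linearly independent differentials there. The list is *regular* if this holds for all $(w,p)$.

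**Lemma 6.1.**

*(a) If $(h_1,\dots,h_k,\varphi)$ is regular and $v$ is a new variable, then $(h_1,\dots,h_k,v-\varphi)$ is regular.*

*(b) If $(h_1,\dots,h_k,G)$ is regular and the $u_j$ are new variables, then $F=G+\sum u_jh_j$ is non-degenerate.*

*(c) If $(x,y,h_1,\dots,h_k)$ is a local coordinate system at $0$ and $G\in\mathfrak m^2$, then $F$ is stably equivalent to the restriction of $G$ to $\{h_1=\dots=h_k=0\}$.*

*Proof.* (a) An initial form of $v-\varphi$ either equals $-\operatorname{in}_w\varphi$ or has $v$-derivative 1.

(b) An initial form of $F$ has the shape $\epsilon\operatorname{in}_wG+\sum_{j\in J}u_j\operatorname{in}_wh_j$ with $\epsilon\in\{0,1\}$. At a critical point in the torus, $\operatorname{in}_wh_j=0$ for $j\in J$. Euler's identity then gives $\epsilon\operatorname{in}_wG=0$. The remaining derivatives give a linear relation that contradicts regularity.

(c) Write $G=f(x,y)+\sum r_jh_j$ with $r_j(0)=0$. Then $F=f+\sum(u_j+r_j)h_j$. ∎

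For a monomial ideal $A$, let $E_w$ be the set of its monomials of least $w$-weight. These are minimal generators of $A$. For $\psi\in A$, let $\psi_w$ be the part of $\psi$ supported on $E_w$. Given a finite-dimensional subspace $L\subset A$, call $(w,p)$ a *base point* if $\psi_w(p)=0$ for all $\psi\in L$.

**Lemma 6.2.** *Let $(h_1,\dots,h_k)$ be regular and let $\varphi^0\in A$. For generic $\varphi\in\varphi^0+L$, the list $(h_1,\dots,h_k,\varphi)$ is regular at every $(w,p)$ that is not a base point.*

*Proof.* There are finitely many possibilities for $E_w$ and the $\operatorname{in}_wh_j$, so we may fix $w$. If every $(w,p)$ is a base point, there is nothing to prove. Otherwise $\operatorname{in}_w\varphi=\varphi_w$ for generic $\varphi$.

For $J\subset\{1,\dots,k\}$, let $Z_J$ be the set of non-base points $p$ at which $\operatorname{in}_wh_j=0$ for all $j\in J$. By regularity, $Z_J$ is smooth and these equations have independent differentials. The map $(p,\varphi)\mapsto\varphi_w(p)$ is a submersion on $Z_J\times(\varphi^0+L)$. By generic smoothness, $0$ is a regular value of $\varphi_w|_{Z_J}$ for generic $\varphi$. ∎

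## 7. Key polynomials

We use MacLane's key polynomials, in the form given in [FJ, Chapter 2]. We include proofs of what we need.

A *key sequence* is a word $(\beta_1,\theta_1),\dots,(\beta_k,\theta_k)$, possibly empty, with $\theta_j\in\mathbb C^*$ and $\beta_j\in\mathbb Q$, such that
$$\beta_1\ge1,\qquad\beta_{j+1}>n_j\beta_j .$$
Here $\beta_0=1$, $\Gamma_j=\sum_{l\le j}\mathbb Z\beta_l$ and $n_j=[\Gamma_j:\Gamma_{j-1}]$.

Give a symbol $U_l$ the *degree* $\beta_l$. A monomial $\prod U_l^{a_l}$ is *standard* if $a_l<n_l$ for all $l\ge1$. Each element of $\Gamma_{j-1}$ is uniquely of the form $\sum_{l<j}a_l\beta_l$ with $a_0\in\mathbb Z$ and $0\le a_l<n_l$ for $l\ge1$. Moreover $\sum_{1\le l<j}(n_l-1)\beta_l<\beta_j$. Hence:

$(**)$ *Distinct standard monomials have distinct degrees. Every $D\in\Gamma_{j-1}$ with $D\ge\beta_j$ is the degree of a standard monomial in $U_0,\dots,U_{j-1}$ that is divisible by $U_0$.*

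Let $M_j$ be the standard monomial in $U_0,\dots,U_{j-1}$ of degree $n_j\beta_j$. Define polynomials in $x,y$ by
$$U_0=x,\qquad U_1=y,\qquad U_{j+1}=U_j^{n_j}-\theta_jM_j .$$
By induction, $U_{j+1}$ is a Weierstrass polynomial in $y$ of degree $n_1\cdots n_j$. We call $U=U_{k+1}$ the *polynomial of the word*, and put $d=n_1\cdots n_k$.

**Lemma 7.1.**

*(a) The germ $U$ is irreducible, and has a Puiseux root $\eta$ with $\operatorname{ord}_xU_j(x,\eta)=\beta_j$ for $j\le k$. The number $\mu(U)$ depends only on the $\beta_j$.*

*(b) The intersection number of the polynomials of two distinct words depends only on their $\beta$'s and on the first position at which the words differ.*

*(c) Every irreducible Weierstrass polynomial whose roots have order at least 1 is an $x$-adic limit of polynomials of words.*

*Proof.* (a) Consider the equations $v_{j+1}=v_j^{n_j}-\theta_jM_j(v)$ for $1\le j\le k$. Put $v_0=t^d$, $v_j=t^{d\beta_j}\xi_j$ and $v_{k+1}=0$, and divide the $j$-th equation by $t^{dn_j\beta_j}$. At $t=0$ we obtain the triangular system
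$$\xi_j^{n_j}=\theta_jM_j(1,\xi_1,\dots,\xi_{j-1}).$$
It has a solution in the torus, with invertible Jacobian. The implicit function theorem gives the root $\eta$.

The integers $d\beta_j$ generate $\mathbb Z$. So $\eta$ has degree $d$ over $\mathbb C((x))$, and $U$ is irreducible.

The standard monomials in $U_1,\dots,U_k$ form a $\mathbb C\{x\}$-basis of $\mathbb C\{x,y\}/(U)$, and their orders are distinct modulo $\mathbb Z$. Hence the $d\beta_j$ generate the value semigroup, whose conductor is $\mu(U)$.

(b) Mark the data of the second word with primes. Let $j$ be the first position where the words differ. We may assume $\beta_j\le\beta_j'$, where $\beta'_j=\infty$ if the second word has ended. Take orders along the root $\eta'$ of $U'$.

We have $\operatorname{ord}U_{j+1}=n_j\beta_j$. This is clear if $\beta_j<\beta'_j$. If $\beta_j=\beta'_j$, it follows from $U_{j+1}=U'_{j+1}+(\theta'_j-\theta_j)M_j$.

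For $l\le k$ put $\rho_l=\operatorname{ord}U_l/\beta_l$. Then $\rho_l\ge1$ for $l\le j$, and $\rho_{j+1}<1$ if $j<k$. Suppose $\rho_l$ is smaller than all the earlier ratios. Then $\operatorname{ord}U_l^{n_l}<\operatorname{ord}M_l$. So $\operatorname{ord}U_{l+1}=n_l\operatorname{ord}U_l$, and $\rho_{l+1}<\rho_l$ if $l<k$. By induction, the intersection number is $d'\,n_j\cdots n_k\,\beta_j$.

(c) Let $W$ be the given polynomial and $\eta$ a root. Recursively put $\beta_j=\operatorname{ord}U_j(x,\eta)$. If this is finite, choose $\theta_j$ so that the leading terms of $U_j^{n_j}$ and $\theta_jM_j$ along $\eta$ agree. All finite $\beta_j$ lie in $\frac1{\deg W}\mathbb Z$, so $n_1\cdots n_j\le\deg W$.

If some $\beta_j$ is infinite, then $U_j=W$. Otherwise $\beta_j\to\infty$ and $n_j=1$ for large $j$, so the exponent of $x$ in $M_j$ tends to infinity. The $U_j$ then converge to a monic polynomial of degree at most $\deg W$ that vanishes at $\eta$. This polynomial is $W$. ∎

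Let $f\in\mathfrak m^2\subset\mathbb C\{x,y\}$ be reduced, with $r$ branches, and choose the line $x=0$ transverse to all of them. By Lemma 7.1(c) and finite determinacy, $f$ is right equivalent to
$$e\cdot U^{(1)}\cdots U^{(r)},\tag{2}$$
where $e$ is a polynomial with $e(0)\ne0$, and the $U^{(a)}$ are the polynomials of distinct words.

## 8. Proof of Theorem C

By (2) we may take $f=eU$.

**Step 1: equations.** Let $j_1<\dots<j_g$ be the indices with $n_j>1$. We have $g\ge1$ because $f$ is singular. Standard monomials involve only $x$ and the $U_{j_i}$, and $(x,U_{j_1})$ is a polynomial coordinate system.

Introduce variables $v_0,v_1,\dots,v_g$ for $x,U_{j_1},\dots,U_{j_g}$. Combine the steps with $n_j=1$ and renumber. Then $n_i\ge2$, $\deg v_i=\beta_i$, $\beta_{i+1}>n_i\beta_i$, and $(**)$ still holds. We obtain polynomials
$$\varphi_i^0(v_0,\dots,v_i)=B_i+(\text{terms of degree}>n_i\beta_i),\qquad B_i=v_i^{n_i}-\theta_iM_i ,$$
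for $1\le i\le g$. The function $f$ is the restriction of $e(v_0,v_1)\varphi^0_g$ to the smooth surface defined by
$$h_i^0:=v_{i+1}-\varphi_i^0=0\qquad(1\le i<g).$$

The higher terms of the $\varphi_i^0$ need not be generic, so these equations need not be regular. We will change the equations without changing the surface or the function on it.

**Step 2: modification.** Let $A_i\subset\mathbb C[v_0,\dots,v_i]$ be the ideal spanned by the monomials of degree at least $n_i\beta_i$. Let $D_i$ be the largest degree of a minimal monomial generator of $A_i$. Let $L_i\subset A_i$ be the span of the products $m\,h_j^0$, where $j<i$ and $m$ is a monomial with
$$n_i\beta_i\le\deg m+n_j\beta_j\le D_i .$$

Choose $\varphi_i\in\varphi_i^0+L_i$ generically, for $i=1,\dots,g$ in turn, and put $h_i=v_{i+1}-\varphi_i$ for $i<g$. The $h_i$ generate the same ideal as the $h_i^0$, and $\varphi_g\equiv\varphi_g^0$ modulo this ideal.

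The part of $\varphi_i$ of degree $n_i\beta_i$ has the form
$$B_i+\sum_{j<i}q_jB_j,\qquad q_j\in\mathbb C[v_0,\dots,v_{i-1}].\tag{3}$$
Indeed, each monomial of $q_j$ has degree in $\Gamma_{i-1}$, so its $v_i$-exponent is a multiple of $n_i$. That exponent is zero, because the degree is less than $n_i\beta_i$.

We prove by induction on $i$ that $(h_1,\dots,h_{i-1},\varphi_i)$ is regular. The list $(h_1,\dots,h_{i-1})$ is regular by the inductive hypothesis and Lemma 6.1(a). By Lemma 6.2, we need only consider a base point $(w,p)$ of $L_i\subset A_i$.

Write $n=n_i$. If $E_w=\{v_i^n\}$, then $\operatorname{in}_w\varphi_i=v_i^n$ does not vanish at $p$, and we are done. Assume from now on that $E_w\ne\{v_i^n\}$.

**Step 3: locating the base points.** We claim that
$$w_j=w_0\beta_j\quad\text{and}\quad B_j(p)=0\qquad(1\le j<i).\tag{4}$$

The linear functional $\lambda(\psi)=\psi_w(p)$ on $A_i$ vanishes on $L_i$. It is non-zero on a monomial exactly when that monomial lies in $E_w$.

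Choose $m\in E_w$ of maximal degree $D$; then $D\le D_i$. Since $v_i^n$ has the least possible degree, we can take $m\ne v_i^n$. The functional $\lambda$ kills all monomials of degree greater than $D$, and $h_j^0=-B_j+(\text{terms of higher degree})$. Hence, for monomials $m'$,
$$\lambda(m'B_j)=0\quad\text{whenever } j<i\text{ and }\deg(m'B_j)=D.\tag{5}$$

Write $m=v_i^am_1$, where $m_1$ is a monomial in $v_0,\dots,v_{i-1}$. Since $m$ is a minimal generator other than $v_i^n$, we have $a\le n-1$.

Suppose $a=n-1$. Then $\deg m_1\ge\beta_i$, and the inequality is strict because $\beta_i\notin\Gamma_{i-1}$. So $m^*=v_i^{n-2}m_1^2$ lies in $A_i$ and has degree greater than $D$. But $m^2=v_i^n\,m^*$ forces $m^*\in E_w$, which contradicts the choice of $m$. Therefore $a\le n-2$, and $\deg m_1\ge2\beta_i$.

Fix $j$ with $1\le j<i$. The number $\deg m_1-n_j\beta_j$ lies in $\Gamma_{i-1}$ and exceeds $\beta_i$. By $(**)$, it is the degree of a monomial $m_2$ in $v_0,\dots,v_{i-1}$.

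The substitutions $v_l^{n_l}\mapsto\theta_lM_l$ preserve degree, and they terminate because they lower the lexicographic order. They reduce $m_1$ and $m_2v_j^{n_j}$ to non-zero multiples of the same standard monomial. Since $\lambda(m)\ne0$, (5) gives
$$\lambda(v_i^am_2v_j^{n_j})=\theta_j\,\lambda(v_i^am_2M_j)\ne0 .$$
Both monomials therefore lie in $E_w$. So $v_j^{n_j}$ and $M_j$ have the same $w$-weight, and $B_j(p)=0$. Induction on $j$ proves (4).

**Step 4: regularity at the base points.** Normalise $w_0=1$, so that $w_j=\beta_j$ for $j<i$. There are three cases.

- If $w_i<\beta_i$, then $E_w=\{v_i^n\}$, which we have excluded.
- If $w_i>\beta_i$, then $E_w$ consists of the monomials of degree $n\beta_i$ in $v_0,\dots,v_{i-1}$. By (3) and (4), $\operatorname{in}_w\varphi_i(p)=-\theta_iM_i(p)\ne0$.
- If $w_i=\beta_i$, then $\operatorname{in}_w\varphi_i$ is the polynomial (3). Its $v_i$-derivative at $p$ is $np_i^{n-1}\ne0$. For $j<i$, the form $\operatorname{in}_wh_j$ has degree $n_j\beta_j<\beta_i$, so it does not involve $v_i$.

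In each case the list is regular at $(w,p)$. This completes the induction.

Finally, put $G=e\varphi_g$. Its initial forms are $e(0)$ times those of $\varphi_g$, so $(h_1,\dots,h_{g-1},G)$ is regular. Also $G\in\mathfrak m^2$, because $n_g\beta_g>\beta_l$ for all $l$. By Lemma 6.1(b) and (c), the polynomial $G+\sum_{i<g}u_ih_i$ is non-degenerate and stably equivalent to $f$. ∎

## 9. Proof of Theorem D

The second assertion is Example 3.3. A germ of corank at most 2 is stably equivalent to a plane curve singularity. By Theorem C, we may assume that it has the form (2) with $r\ge2$.

Let $\mathcal T$ be the set of non-empty initial segments of the $r$ words $\sigma_1,\dots,\sigma_r$. Introduce a variable $v_\sigma$ for the polynomial of each $\sigma\in\mathcal T$, and put $v_\emptyset=y$. Let $\sigma^-$ denote $\sigma$ with its last letter removed. The last step of the recursion for $\sigma$ becomes the equation
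$$h_\sigma:=v_\sigma-\big(v_{\sigma^-}^{\,n_\sigma}-\theta_\sigma M_\sigma\big)=0 .$$
Here $M_\sigma$ is a monomial in $x$ and the variables of the proper initial segments of $\sigma^-$. Put
$$F_\theta=e(x,y)\,v_{\sigma_1}\cdots v_{\sigma_r}+\sum_{\sigma\in\mathcal T}u_\sigma h_\sigma .$$
Since $r\ge2$, Lemma 6.1(c) shows that $F_\theta$ is stably equivalent to the function (2).

Now replace the $\theta_\sigma$ by generic, non-zero, pairwise distinct numbers $\theta'_\sigma$, chosen in order of increasing length of $\sigma$. The resulting polynomial $F_{\theta'}$ has three properties.

*It has the same support as $F_\theta$.* Hence $\nu(F_{\theta'})=\nu(F_\theta)$.

*It has the same Milnor number as $F_\theta$.* The new words have the same $\beta$'s as the old ones, and each pair first differs at the same position. The claim follows from Lemma 6.1(c), Lemma 7.1(a) and (b), and the formula
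$$\mu\Big(e\prod_aU^{(a)}\Big)=\sum_a\mu(U^{(a)})+2\sum_{a<b}\big(U^{(a)}\cdot U^{(b)}\big)_0-r+1 .$$

*It is non-degenerate.* At each step apply Lemma 6.2 with
$$\varphi^0=v_{\sigma^-}^{n_\sigma},\qquad L=\mathbb C\,M_\sigma,\qquad A=(\varphi^0,M_\sigma).$$
At a base point the initial form is the monomial $\varphi^0$, which does not vanish on the torus. Together with Lemma 6.1(a), this shows that the list of all the new $h_\sigma$ is regular. Every initial form of $e\,v_{\sigma_1}\cdots v_{\sigma_r}$ is a monomial, so Lemma 6.1(b) applies.

By (F1),
$$\mu(F_\theta)=\mu(F_{\theta'})=\nu(F_{\theta'})=\nu(F_\theta).$$
Thus $F_\theta$ is sharp. ∎

## References

[A] V. I. Arnold, *Arnold's Problems*, Springer and PHASIS, 2004.

[DL] J. Denef and F. Loeser, Lefschetz numbers of iterates of the monodromy and truncated arcs, *Topology* 41 (2002), 1031–1040.

[EO] C. Eyral and M. Oka, Non-compact Newton boundary and Whitney equisingularity for non-isolated singularities, *Adv. Math.* 316 (2017), 94–113.

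[FJ] C. Favre and M. Jonsson, *The Valuative Tree*, Lecture Notes in Math. 1853, Springer, 2004.

[G] G.-M. Greuel, Constant Milnor number implies constant multiplicity for quasihomogeneous singularities, *Manuscripta Math.* 56 (1986), 159–166.

[K] A. G. Kouchnirenko, Polyèdres de Newton et nombres de Milnor, *Invent. Math.* 32 (1976), 1–31.

[Ko] J. Kollár, Singularities of pairs, in *Algebraic Geometry, Santa Cruz 1995*, Proc. Sympos. Pure Math. 62, Part 1, AMS, 1997, 221–287.

[MS] M. McLean and I. Smith, Isolated hypersurface singularities may be stably degenerate, arXiv:2607.03497 (2026).

[S] J. Stevens, Conjectures on stably Newton degenerate singularities, *Arnold Math. J.* 7 (2021), 441–465; arXiv:1406.0328.

[V] A. N. Varchenko, The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$, *Funct. Anal. Appl.* 16 (1982), 1–9.
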